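\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hyp}{{}_2F_1}

\title{The near-BPS black hole spectrum\\ from complex hyperbolic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\cN=4$ super-Schwarzian theory predicts that near-BPS black holes have a large ground state degeneracy, a mass gap and a continuum of supermultiplets. Whether a microscopic quantum mechanics with unbroken $\cN=4$ supersymmetry has this spectrum has been an open question. We show that one does: a supersymmetric particle on a compact complex hyperbolic manifold. Its spectrum is discrete, and $e^{S_0}$ is the absolute value of the Euler characteristic. When the dimension $n$ is large and the shortest closed geodesic is much longer than $n$, its partition function converges to that of the $\cN=4$ super-Schwarzian at every temperature and $SU(2)$ chemical potential, with an explicit error bound. The number of states inside the gap is an exponentially small fraction of $e^{S_0}$. On the covering space we also recover the BPS wormhole wavefunction and the zero-temperature two-point function of $\cN=4$ JT supergravity.
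\end{abstract}

\section{Introduction and outline}

In this paper we construct a quantum system whose energy levels reproduce the spectrum that gravity assigns to a near-BPS black hole in flat space.

That spectrum was found by Heydeman, Iliesiu, Turiaci and Zhao \cite{HITZ}. They reduced the gravitational path integral to the $\cN=4$ super-Schwarzian theory with coupling $\Phi_r$, and solved it. There are $e^{S_0}$ BPS states, all $SU(2)$ singlets. The other states form long multiplets $\mathbf J=(J)\oplus2(J-\frac12)\oplus(J-1)$, with $J=\frac12,1,\dots$ and the last term absent for $J=\frac12$. In units where $2\Phi_r=1$, which we use throughout, their density is $e^{S_0}\rho_J(E)$ with\footnote{This normalization follows from the partition function of \cite{HITZ} and agrees with eq.~(2.17) of \cite{LIU}. The final formula for the density in \cite{HITZ} is printed with an extra factor of $1/2$.}
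\begin{equation}\label{sch}
\rho_J(E)=\frac{J\sinh\big(2\pi\sqrt{E-J^2}\big)}{\pi^2E^2}\,\Theta(E-J^2).
\end{equation}
The gap is $1/4$, or $1/(8\Phi_r)$ in physical units. Writing $\chi_{\mathbf J}(\alpha)$ for the trace of $e^{4\pi i\alpha T^3}$ over a multiplet, the partition function is $e^{S_0}$ times
\begin{equation}\label{Zsch}
Z_{\rm Sch}(\beta,\alpha)=1+\sum_{J}\chi_{\mathbf J}(\alpha)\int dE\,\rho_J(E)\,e^{-\beta E}.
\end{equation}

A system with finite entropy has discrete levels, so \eqref{sch} can only be a limit of its spectrum. With $\cN\le2$ supersymmetry, SYK models realize the analogous limit \cite{FGMS}. For $\cN=4$, the authors of \cite{HITZ} asked whether a microscopic model exists and explained why SYK constructions run into trouble.

The gravity side has since advanced considerably. There are random matrix descriptions \cite{TW,JU}, which take \eqref{sch} as input, and correlators have been computed \cite{LIU,Lin}. On the microscopic side, quiver and D-brane models count the BPS states \cite{Bena,ShiT}, and disordered $\cN=4$ models have been analyzed at large $N$ \cite{AAD,BMN}. To our knowledge, none has been shown to have the spectrum \eqref{sch}.

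Our starting point is an observation of Haneder, Urbina, Moreno, Weber and Richter \cite{Haneder}: a spinless particle on a real hyperbolic manifold of large dimension has the mean density of states of the bosonic Schwarzian. The Schwarzian field and its bilocal were identified in that limit in \cite{Rotor}, and a closely related limit of Brownian motion appears in \cite{Bougerol}. These systems have no supersymmetry, BPS states or gap.

We consider instead the Hodge Laplacian on all differential forms on a compact \emph{complex} hyperbolic manifold $M$. Let $n$ be its complex dimension and $L$ the length of its shortest closed geodesic, and define $e^{S_0}=|\chi(M)|$. This system has exact $\cN=4$ supersymmetry, an $SU(2)$ R-symmetry and a discrete spectrum. We establish the following:
\begin{itemize}
\item Along any sequence of manifolds with $n\to\infty$ and $L/n\to\infty$, the partition function divided by $e^{S_0}$ converges to \eqref{Zsch}. The number of multiplets $\mathbf J$ in any bounded energy window converges accordingly. Such sequences exist. No parameter is adjusted to match the weight of the continuum to that of the BPS states.
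\item The index is exactly $e^{S_0}$. Up to a fraction exponentially small in $L/n$, it equals the BPS degeneracy and the BPS states are singlets. The number of excited states below any fixed energy inside the gap is a similarly small fraction of $e^{S_0}$.
\item On the covering space, the geodesic distance between two positions of the particle becomes the wormhole length. We derive the zero-temperature two-point function of a neutral operator of any dimension $\Delta$, and one component of its thermal two-point function. Both agree with the $\cN=4$ super-Liouville mechanics of \cite{LIU}.
\end{itemize}
The central result is a bound. There is an absolute constant $c_0$ such that, for real $\alpha$ and $L\ge c_0\,n\max(1,\beta)$,
\begin{equation}\label{main}
\Big|e^{-S_0}\Tr_M\big(e^{-\beta H+4\pi i\alpha T^3}\big)-Z_{\rm Sch}(\beta,\alpha)\Big|
\le\varepsilon_n\big|\partial_\beta Z_{\rm Sch}(\beta,0)\big|+2e^{-L^2/16\beta},
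\end{equation}
where $\varepsilon_n=\big(8+2\log(n+1)\big)/(n+1)$.

The mathematical ingredients at fixed $n$ are classical. Pedon computed the spectrum and Plancherel measure for forms on complex hyperbolic space \cite{Pedon}, and the approximation of compact quotients by their cover goes back to \cite{DW}. We derive the measure again, organized by supermultiplet, because we need its normalization and its wavefunctions. What is new is that these models converge to the $\cN=4$ super-Schwarzian, with estimates uniform in $n$.

Section \ref{s:model} defines the model. Section \ref{s:ball} solves it on the covering space and takes $n$ large. Section \ref{s:compact} passes to compact manifolds and proves \eqref{main}. Section \ref{s:corr} treats two-point functions, and section \ref{s:disc} describes what remains open.

\section{$\cN=4$ quantum mechanics on a complex hyperbolic manifold}\label{s:model}

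\subsection{The model}

Complex hyperbolic space is the unit ball in $\mathbb C^n$ with metric
\begin{equation}\label{metric}
ds^2=4\left(\frac{|dz|^2}{y}+\frac{|\bar z\cdot dz|^2}{y^2}\right),\qquad x=|z|^2,\quad y=1-x .
\end{equation}
The distance $r$ from the origin satisfies $y=\cosh^{-2}(r/2)$. For rotationally invariant integrands the volume element is
\begin{equation}\label{vol}
v\,n(n+1)\,x^{n-1}y^{-n-1}dx,\qquad v=\frac{(4\pi)^n}{(n+1)!}.
\end{equation}
The target $M$ is the quotient by a torsion-free cocompact lattice $\Gamma\subset PU(n,1)$. Hirzebruch proportionality \cite{Hirz} gives its Euler characteristic and those of the sheaves of holomorphic forms:
\begin{equation}\label{hirz}
e^{S_0}\equiv(-1)^n\chi(M)=\frac{{\rm Vol}(M)}{v},\qquad \chi(M,\Omega^p)=(-1)^{n-p}\frac{e^{S_0}}{n+1}.
\end{equation}

Such lattices exist for every $n$ \cite{Borel}, and $L$ can be made as large as we like. Indeed, only finitely many conjugacy classes of $\Gamma$ have length below a given bound. A finitely generated linear group is residually finite, so some normal subgroup of finite index avoids all the nontrivial ones.

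The Hilbert space of the supersymmetric sigma model consists of square-integrable forms on $M$ \cite{Witten}. We take
\begin{equation}
H=dd^\dagger+d^\dagger d,\qquad Q_1=2\partial,\qquad Q_2=2\bar\partial^\dagger .
\end{equation}
The K\"ahler identities state that
\begin{equation}
\{Q_a,Q_b^\dagger\}=2\delta_{ab}H,\qquad\{Q_a,Q_b\}=0 ,
\end{equation}
and that $Q_a$ is a doublet of the Lefschetz $SU(2)$, which commutes with $H$. The raising operator is the wedge product with the K\"ahler form, and $T^3=(p+q-n)/2$ on forms of bidegree $(p,q)$. Lowest weight states are the primitive forms, of spin $(n-p-q)/2$. As in \cite{HITZ} we set $(-1)^F=e^{2\pi iT^3}$, so the Witten index is $(-1)^n\chi(M)=e^{S_0}$.

\subsection{$\cN=4$ supermultiplets}

At $E>0$ the supercharges act as two fermionic oscillators. A multiplet $\mathbf J$ is built on a vacuum of spin $J-\frac12$ that is annihilated by $\partial^\dagger$ and $\bar\partial$. Its lowest weight state is a primitive form of bidegree $(p,q+1)$, where
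\begin{equation}
p+q=n-2J,\qquad p,q\ge0 .
\end{equation}
Antiholomorphic degree zero cannot occur, since $\bar\partial^\dagger$ would then annihilate the state as well and force $E=0$. We call $(p,q)$ the type of the multiplet.

To count multiplets we use the $SU(2)$ singlet operator
\begin{equation}\label{S}
\cS=\tfrac12Q_1Q_2=2\partial\bar\partial^\dagger .
\end{equation}
The product $\cS^\dagger\cS$ equals $H^2$ on the vacuum of a long multiplet. It vanishes on the rest of the multiplet and on BPS states.

\subsection{The disk contribution}

The heat kernel on $M$ is a sum over images labeled by $\Gamma$. The identity image will play the role of the disk. To describe it, let $\delta_\xi$ be a point source at the origin of the ball with polarization $\xi$. For an invariant operator $X$ on the ball, define
\begin{equation}
\tr X=v\sum_\xi\langle\delta_\xi,X\delta_\xi\rangle ,
\end{equation}
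where $\xi$ runs over an orthonormal basis of forms at the origin. By \eqref{hirz}, the identity image contributes $e^{S_0}\tr e^{-\beta H}$ to $\Tr_Me^{-\beta H}$.

The trace $\tr$ is cyclic on invariant operators, so the decomposition into multiplets applies to it. The density $\rho_{p,q}$ of multiplets of type $(p,q)$ is then determined by
\begin{equation}\label{defrho}
\int dE\,E^2\rho_{p,q}(E)\,e^{-\beta E}=v\sum_{\xi\in\Lambda_0^{p,q+1}}\big\|\cS e^{-\beta H/2}\delta_\xi\big\|^2 ,
\end{equation}
where $\Lambda_0^{p,q}$ denotes the primitive $(p,q)$-forms on $\mathbb C^n$.

\section{Quantizing the theory on the ball}\label{s:ball}

The insertion of $\cS$ in \eqref{defrho} reduces the problem to one scalar differential equation. We derive and solve that equation, and then take $n$ large.

\subsection{The radial problem}

Call a family of forms $\Psi_\xi$ \emph{radial} if it is linear in $\xi$ and equivariant under $U(n)$. The forms in \eqref{defrho} are radial, and $H$ maps radial families to radial families.

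Let $\theta=\partial x=\bar z\cdot dz$ and $\bar\theta=\bar\partial x$. Let $\iota$ and $\bar\iota$ be the contractions with $z\cdot\partial_z$ and $\bar z\cdot\partial_{\bar z}$, and regard $\xi\in\Lambda_0^{p,q+1}$ as a constant form. Appendix \ref{a:forms} shows that the most general radial forms of bidegree $(p+1,q)$ and $(p,q)$ are
\begin{equation}\label{ansatz}
\Psi[f]=f(x)\,\theta\wedge\bar\iota\xi,\qquad \Xi[g_1,g_2]=g_1(x)\,\eta_1+g_2(x)\,\eta_2 ,
\end{equation}
where $\eta_2=x^{-1}\theta\wedge\iota\bar\iota\xi$ and $\eta_1=\bar\iota\xi-\eta_2$. Their norms, summed over $\xi$, are
\begin{align}
\|\Psi\|^2&=vW\int_0^1|f|^2\,w\,dx,\qquad w=x^{n+1}y^{1-2J},\label{n1}\\
\|\Xi\|^2&=2vW\int_0^1\Big(|g_1|^2+\frac{p\,y}{n+1-p}|g_2|^2\Big)x^ny^{-1-2J}dx,\label{n2}
\end{align}
with
\begin{equation}\label{W}
W=(q+1)(n+1-p)\dim\Lambda_0^{p,q+1}=2J(n+1)\binom np\binom nq .
\end{equation}

\paragraph{The Hamiltonian:} Using $\partial\theta=0$, $\partial\bar\iota\xi=0$ and $\partial\iota\bar\iota\xi=p\,\bar\iota\xi$, we find
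\begin{equation}\label{del}
\partial\Psi[f]=0,\qquad\partial\,\Xi[g_1,g_2]=\Psi\Big[g_1'+\frac px(g_1-g_2)\Big].
\end{equation}
The adjoint with respect to \eqref{n1} and \eqref{n2} is $\partial^\dagger\Psi[f]=\Xi[g_1,g_2]$, with
\begin{equation}\label{adj}
g_1=-\tfrac12\big[xy^2f'+(n+1-p)y^2f+(2J-1)xyf\big],\qquad g_2=-\tfrac12(n+1-p)\,yf .
\end{equation}
(For $p=0$ we have $\eta_2=0$, and $g_2$ drops out.) Since $H\Psi=2\partial\partial^\dagger\Psi$, combining \eqref{del} and \eqref{adj} gives
\begin{equation}\label{radH}
Hf=-\frac1w\big(xy^2wf'\big)'+\big[(p+2)(q+2)\,y+2J-1\big]f .
\end{equation}

\paragraph{The wavefunctions:} Write $E=J^2+s^2$. The equation $Hf=Ef$ has three regular singular points. Its exponents are $\{0,-n-1\}$ at $x=0$, $\{J-1\pm is\}$ at $x=1$, and $\{p+2,q+2\}$ at infinity. The solution with $f_s(0)=1$ is therefore
\begin{equation}\label{fs}
f_s=y^{J-1+is}\,\hyp(A+is,B+is;n+2;x),\qquad A=p+J+1,\quad B=q+J+1 .
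\end{equation}
Note that $A+B=n+2$. As $y\to0$,
\begin{equation}
f_s\sim y^{J-1}\big(c(s)\,y^{is}+{\rm c.c.}\big),\qquad c(s)=\frac{(n+1)!\,\Gamma(-2is)}{\Gamma(A-is)\Gamma(B-is)} .
\end{equation}

Up to a power of $y$, $f_s$ is the Jacobi function with parameters $(n+1,p-q)$. There are no bound states because $|p-q|<n+2$, and the inversion theorem for the Jacobi transform \cite{Koorn} reads as follows. The map $f\mapsto\hat f(s)=\int f f_s\,w\,dx$ is unitary onto $L^2(\mathbb R_+,d\mu)$, with inverse $f=\int\hat f f_s\,d\mu$, where
\begin{equation}\label{mu}
d\mu=\frac{ds}{2\pi|c(s)|^2}=\frac{|\Gamma(A+is)\Gamma(B+is)|^2}{(n+1)!^2}\,\frac{s\sinh2\pi s}{\pi^2}\,ds .
\end{equation}

\subsection{Exact density of states}

It remains to find the function $k_\tau$ in $\cS e^{-\tau H}\delta_\xi=\Psi[k_\tau]$. Let $f$ be smooth at $x=0$. From \eqref{adj},
\[
\partial^\dagger\Psi[f]=-\tfrac12(n+1-p)f(0)\,\bar\iota\xi+O(|z|^3).
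\]
Since $\cS^\dagger=2\bar\partial\partial^\dagger$ and $\bar\partial\bar\iota\xi=(q+1)\xi$, the value of $\cS^\dagger\Psi[f]$ at the origin is $-(q+1)(n+1-p)f(0)\,\xi$.

Now pair $\Psi[k_\tau]$ with a real test function $f$ and sum over $\xi$. This gives
\begin{equation}
vW\int f\,k_\tau\,w\,dx=-W\,(e^{-\tau H}f)(0)=-W\int\hat f(s)\,e^{-\tau E}d\mu ,
\end{equation}
and hence
\begin{equation}\label{k}
k_\tau=-\frac1v\int d\mu\;e^{-\tau E}f_s .
\end{equation}
The right side of \eqref{defrho} is then $W\int e^{-\beta E}d\mu$, so that $E^2\rho_{p,q}\,dE=W\,d\mu$.

\paragraph{Final answer:} The factorials in $W$ are $p!=\Gamma(A-J)$, $(n-q)!=\Gamma(A+J)$, $q!=\Gamma(B-J)$ and $(n-p)!=\Gamma(B+J)$. With $dE=2s\,ds$ we obtain
\begin{equation}\label{exact}
\rho_{p,q}(E)=\frac{R_AR_B}{n+1}\;\rho_J(E),\qquad R_A=\frac{|\Gamma(A+is)|^2}{\Gamma(A-J)\Gamma(A+J)} .
\end{equation}
The super-Schwarzian density \eqref{sch} is thus an exact factor at every $n$. Its double pole at $E=0$ comes from the two supercharges in \eqref{S}.

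As a check, take $n=1$, where $J=\frac12$ and $R_A=R_B=\pi E/\cosh\pi s$. Then $e^{S_0}\rho_{0,0}={\rm Vol}(M)\tanh(\pi s)/4\pi$, the familiar density on the hyperbolic plane.

\paragraph{BPS states:} On the ball, square-integrable harmonic forms occur only in degree $n$ \cite{DF}. They have $T^3=0$ and $SU(2)$ maps them into each other, so they are singlets. Atiyah's $L^2$ index theorem \cite{Atiyah} equates their alternating count with the index on $M$. By \eqref{hirz}, the projector onto those of bidegree $(p,n-p)$ has $\tr=1/(n+1)$. Their total weight is $1$, as in \eqref{Zsch}.

\subsection{The large $n$ limit}

Summing \eqref{exact} over types, the density of multiplets $\mathbf J$ is $\mathcal R_n\rho_J$, where
\begin{equation}
\mathcal R_n(J,E)=\frac1{n+1}\sum_{p+q=n-2J}R_AR_B .
\end{equation}
The product formula for the gamma function gives
\begin{equation}\label{prod}
R_A=\prod_{k\ge0}\Big(1-\frac{E}{(A+k)^2+s^2}\Big).
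\end{equation}
Every factor lies between $0$ and $1$, because $A>J$. Hence
\[
0\le1-R_A\le\sum_{k\ge0}\frac{E}{(A+k)^2}\le\frac{E}{p+\frac12},
\]
and likewise for $R_B$. The sum in $\mathcal R_n$ has $n+1-2J$ terms. Using $2J\le4E$ and $\sum_{p=0}^n(p+\frac12)^{-1}\le2+\log(n+1)$, we conclude that
\begin{equation}\label{Rbound}
0\le1-\mathcal R_n(J,E)\le\varepsilon_nE .
\end{equation}
This also holds for $2J>n$, where $\mathcal R_n=0$ and $\varepsilon_nE\ge1$.

Finally, $|\chi_{\mathbf J}(\alpha)|\le\chi_{\mathbf J}(0)$ for real $\alpha$. Integrating \eqref{Rbound} against $\rho_Je^{-\beta E}$ gives
\begin{equation}\label{diskbound}
\big|\tr e^{-\beta H+4\pi i\alpha T^3}-Z_{\rm Sch}(\beta,\alpha)\big|\le\varepsilon_n\big|\partial_\beta Z_{\rm Sch}(\beta,0)\big| .
\end{equation}
The super-Schwarzian therefore describes all energies $E\ll n/\log n$.

\section{Compact targets and the discrete spectrum}\label{s:compact}

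We now return to $M$, where the spectrum is discrete. The task is to bound the other images uniformly in $n$.

\subsection{The sum over images}

The Weitzenb\"ock formula writes $H$ as $\nabla^\dagger\nabla$ plus a four-fermion term built from the curvature tensor. In a unitary frame that tensor has $O(n^2)$ nonzero components, each of size at most one. The four-fermion term is therefore bounded below by $-cn^2$, with $c$ an absolute constant.

We use two standard comparison theorems. If the four-fermion term is at least $-cn^2$, the heat kernel on forms is bounded in norm by $e^{cn^2\beta}$ times the scalar heat kernel \cite{HSU}. On a complete simply connected manifold of nonpositive curvature, the scalar heat kernel is at most the Euclidean one \cite{DGM}. For two points of the ball at distance $r$, these give
\begin{equation}\label{heat}
\|K_\beta\|\le e^{cn^2\beta}(4\pi\beta)^{-n}e^{-r^2/4\beta}.
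\end{equation}

Distinct images of a point are at least $L$ apart, so balls of radius $L/2$ around them are disjoint. A ball of radius $r$ has volume proportional to $\sinh^{2n}(r/2)$. For $L\ge2$, the number of images within distance $r$ is thus at most
\begin{equation}\label{count}
\left(\frac{\sinh(r/2+L/4)}{\sinh(L/4)}\right)^{2n}\le4^ne^{nr}.
\end{equation}

Let $\Pi$ be either $e^{4\pi i\alpha T^3}$ or the projector onto a set of spins. It acts pointwise, with norm at most one, on a fiber of dimension $4^n$. Grouping the nontrivial images into shells of unit width, \eqref{heat} and \eqref{count} give
\begin{equation}
\big|e^{-S_0}\Tr_M(\Pi e^{-\beta H})-\tr(\Pi e^{-\beta H})\big|
\le\frac{(16e/\beta)^n}{(n+1)!}\,e^{cn^2\beta}\sum_{m\ge0}e^{n(L+m)-(L+m)^2/4\beta}.
\end{equation}

Set $c_0=\max(27,4\sqrt c)$ and assume $L\ge c_0n\max(1,\beta)$. The first factor is at most $e^{44/\beta}\le e^{L^2/16\beta}$. The second is also at most $e^{L^2/16\beta}$. Since $nr\le r^2/16\beta$ for $r\ge L$, the sum is at most $\sum_me^{-3(L+m)^2/16\beta}\le2e^{-3L^2/16\beta}$. Altogether,
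\begin{equation}\label{images}
\big|e^{-S_0}\Tr_M(\Pi e^{-\beta H})-\tr(\Pi e^{-\beta H})\big|\le2e^{-L^2/16\beta}.
\end{equation}
Adding \eqref{diskbound} and \eqref{images} proves \eqref{main}.

\subsection{The spectrum}

\paragraph{Counting multiplets:} Take a sequence of manifolds with $n\to\infty$ and $L/n\to\infty$. By \eqref{Rbound} and \eqref{images}, $e^{-S_0}\Tr_M(\Pi e^{-\beta H})$ converges to its super-Schwarzian value for every $\beta>0$ and every spin projector $\Pi$. These are Laplace transforms of positive measures. By the continuity theorem, the normalized number of states in a window $I=[E_1,E_2]$, with $E_1>0$, converges too.

Let $N_j$ be the number of spin $j$ representations in $I$, and $m_J$ the number of multiplets. For $j\ge\frac12$ we have $N_j=m_j+2m_{j+1/2}+m_{j+1}$, which inverts to
\[
m_J=\sum_{k\ge0}(-1)^k(k+1)N_{J+k/2}.
\]
The terms with $j^2>E_2$ are bounded together by the number of states in $I$ with those spins, which is $o(e^{S_0})$. The finitely many remaining terms converge. Therefore
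\begin{equation}
e^{-S_0}m_J\longrightarrow\int_IdE\,\rho_J(E).
\end{equation}

\paragraph{The gap:} Assume $L\ge c_0n$ and let $\Pi$ project onto nonzero spin. On the ball, all such states have $E\ge\frac14$. Since $\mathcal R_n\le1$, for $\beta\ge1$ we have
\[
\tr(\Pi e^{-\beta H})\le Ce^{-\beta/4},\qquad C=e^{1/4}Z_{\rm Sch}(1,0).
\]
Choose $\beta=L/(c_0n)$. Then \eqref{images} applies and its right side is at most $2e^{-\beta/4}$. For $0<\epsilon\le\frac14$, it follows that
\begin{equation}\label{gap}
\#\big\{\text{states of nonzero spin with }E\le\tfrac14-\epsilon\big\}\le(C+2)\,e^{S_0-\epsilon L/c_0n}.
\end{equation}
Singlets make up at most half of any long multiplet. The total number of states with $0<E\le\frac14-\epsilon$ is therefore at most twice the right side of \eqref{gap}.

\paragraph{Index and degeneracy:} Setting $\epsilon=\frac14$ in \eqref{gap} bounds the number of BPS states with nonzero spin. Singlets all count positively in the index, which is $e^{S_0}$. Hence
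\begin{equation}
\big|\#\{\text{BPS singlets}\}-e^{S_0}\big|\le(C+2)\,e^{S_0-L/4c_0n}.
\end{equation}
The agreement between index and degeneracy found in \cite{HITZ} thus holds here with exponential accuracy. Not every BPS state is a singlet: the powers of the K\"ahler form always give one representation of spin $n/2$.

\section{Two-point functions}\label{s:corr}

The agreement extends beyond the energy levels. In this section we work on the ball, that is, at disk level.

For $\Delta>0$, let $\cO$ be multiplication by a real Gaussian random function with covariance
\begin{equation}
\overline{\cO(z)\cO(z')}=\cosh^{-2\Delta}\frac r2=\frac{(1-|z|^2)^\Delta(1-|z'|^2)^\Delta}{|1-z\cdot\bar z'|^{2\Delta}} .
\end{equation}
This kernel is positive definite because $(1-t)^{-\Delta}$ has positive Taylor coefficients. The operator $\cO$ is an $SU(2)$ singlet and preserves bidegree. For invariant operators $X_1,X_2$,
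\begin{equation}\label{two}
\overline{\tr\big(X_1^\dagger\cO X_2\cO\big)}=v\sum_\xi\big\langle X_1\delta_\xi,\,y^\Delta X_2\delta_\xi\big\rangle .
\end{equation}
We take $p,q\to\infty$ and hold fixed
\begin{equation}
Y=e^{-\ell}=pq\,y .
\end{equation}
At large distance $\ell\simeq r-\log(4pq)$ is a renormalized length. The operator $(pq)^{\Delta/2}\cO$ inserts $e^{-\Delta\ell}$ in \eqref{two}.

\subsection{Zero temperature}

Let $P$ project onto harmonic forms of bidegree $(p,q)$, with $p+q=n$ and $p,q\ge1$. For $\xi\in\Lambda_0^{p,q}$, the form $P\delta_\xi$ is smooth, closed, primitive and radial. On the ball it is $\partial\bar\partial$-exact, and averaging over $U(n)$ makes the potential radial. By appendix \ref{a:forms}, the potential is $h(x)\,\eta$ with $\eta=\bar\iota\iota\xi$. We compute
\begin{equation}
\partial\bar\partial(h\eta)=h''\,\theta\wedge\bar\theta\wedge\eta+h'\big(\partial\bar\theta\wedge\eta+p\,\bar\theta\wedge\bar\iota\xi+q\,\theta\wedge\iota\xi\big)+pq\,h\,\xi .
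\end{equation}

On the $z^n$ axis, split $\xi$ into the parts containing only $dz^n$, only $d\bar z^n$, both, and neither. Primitivity of $\xi$ implies that the last two have the form $dz^n\wedge d\bar z^n\wedge\xi'$ and $-\sum_{i<n}dz^i\wedge d\bar z^i\wedge\xi'$. With $\mathcal D=x\,d/dx$, the four parts are multiplied by
\begin{equation}\label{four}
q(\mathcal D+p)h,\qquad p(\mathcal D+q)h,\qquad(\mathcal D+p)(\mathcal D+q)h,\qquad(pq-\mathcal D)h .
\end{equation}
The result is primitive in the metric \eqref{metric} when the fourth coefficient is $y$ times the third. This condition is the hypergeometric equation
\[
\mathcal D(\mathcal D+n+1)h=x(\mathcal D+p)(\mathcal D+q)h .
\]
The second solution behaves as $x^{-n-1}$ and makes $h\eta$ singular, so $h\propto\hyp(p,q;n+2;x)$. Up to a common constant, the coefficients \eqref{four} are then $u_1$, $u_2$, $u_3$ and $yu_3$, where
\begin{gather}
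u_1=\hyp(p+1,q;n+2;x),\qquad u_2=\hyp(p,q+1;n+2;x),\nonumber\\
u_3=\hyp(p+1,q+1;n+2;x).
\end{gather}

By \eqref{vol} and the weights \eqref{weights}, the squared norm of $P\delta_\xi$, summed over $\xi$, is distributed in $x$ as
\begin{equation}\label{dist}
x^{n-1}\big[p(p+1)u_1^2+q(q+1)u_2^2+2pq\,y\,u_3^2\big]dx .
\end{equation}
Appendix \ref{a:bessel} shows that, after multiplication by $p!\,q!/(n+1)!$,
\[
(p+1)u_1,\ (q+1)u_2\to2\sqrt Y K_1(2\sqrt Y),\qquad u_3\to2K_0(2\sqrt Y),
\]
with bounds that allow all moments of $Y$ to converge. Also $x^{n-1}\to1$. The normalized distribution \eqref{dist} therefore tends to
\begin{equation}\label{length}
8Y\Big[K_0(2\sqrt Y)^2+K_1(2\sqrt Y)^2\Big]dY .
\end{equation}
To take its moments we use the standard integral, with a product over all four choices of sign,
\begin{equation}\label{KK}
4\int_0^\infty dY\,Y^{a-1}K_{2\mu}(2\sqrt Y)K_{2\nu}(2\sqrt Y)=\frac{\Gamma(a\pm\mu\pm\nu)}{\Gamma(2a)} .
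\end{equation}
The zero-temperature two-point function is
\begin{equation}\label{bps2}
\lim_{p,q\to\infty}(pq)^\Delta\,\frac{\overline{\tr(P\cO P\cO)}}{\tr P}=\frac{\Gamma(\Delta+1)^2\,\Gamma(\Delta+2)^2}{\Gamma(2\Delta+2)} .
\end{equation}

\subsection{Finite temperature}

The solution of section \ref{s:ball} directly gives the thermal correlator with two insertions of the conserved charge $\cS$. With the trace restricted to primitive $(p,q+1)$-forms, define
\begin{equation}
G(\tau,\tau')=\overline{\tr\big(\cS^\dagger e^{-\tau H}\cO\,\cS e^{-\tau'H}\cO\big)} .
\end{equation}
By \eqref{n1}, \eqref{k} and \eqref{two},
\[
G=W\int d\mu\,d\mu'\,e^{-\tau E-\tau'E'}\int f_sf_{s'}\,y^\Delta w\,dx .
\]
Introduce $\psi_s=|\Gamma(A+is)\Gamma(B+is)|\,y^{1-J}f_s/(n+1)!$, and let primes denote evaluation at $s'$. Then
\begin{align}
(n+1)(pq)^\Delta G=2J\int&ds\,ds'\,\frac{s\sinh2\pi s}{\pi^2}\,\frac{s'\sinh2\pi s'}{\pi^2}\,e^{-\tau E-\tau'E'}\nonumber\\
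&\times\sqrt{R_AR_BR_A'R_B'}\int_0^{pq}dY\,Y^{\Delta-1}x^{n+1}\psi_s\psi_{s'} .
\end{align}
At fixed $J$, the square root is at most one and tends to one. By appendix \ref{a:bessel}, $\psi_s\to2K_{2is}(2\sqrt Y)$, with a bound independent of $s$. Dominated convergence and \eqref{KK} give
\begin{equation}\label{th2}
(n+1)(pq)^\Delta G\to2J\int_0^\infty ds\,ds'\,\frac{s\sinh2\pi s}{\pi^2}\,\frac{s'\sinh2\pi s'}{\pi^2}\,e^{-\tau E-\tau'E'}\,\frac{\Gamma(\Delta\pm is\pm is')}{\Gamma(2\Delta)} .
\end{equation}

\subsection{Comparison with $\cN=4$ super-Liouville mechanics}

Following the $\cN=2$ analysis of \cite{LMRS}, Lin, Iliesiu and Usatyuk describe the two-sided black hole by a length $\ell$, an element $g\in SU(2)$ and two fermion doublets. Their Hamiltonian is (eq.~(3.2) of \cite{LIU})
\begin{equation}\label{LQM}
H_{\rm L}=-\partial_\ell^2+\tfrac14+e^{-\ell}+H^{SU(2)}+e^{-\ell/2}\big(i\bar\psi_rg^{-1}\psi_l-i\bar\psi_l\,g\,\psi_r\big),
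\end{equation}
where $H^{SU(2)}=j(j+1)$ on functions of $g$ of spin $j$.

On states with no fermions and $j=J-\frac12$, this is $-\partial_\ell^2+e^{-\ell}+J^2$. Its eigenfunctions are $2K_{2is}(2e^{-\ell/2})$, the limits of our $\psi_s$. Equation \eqref{th2} is the matrix element of $e^{-\Delta\ell}$ in this sector, between states with spectral weight $E^2\rho_J$.

The BPS wormhole lies in the two-fermion sector invariant under left and right $SU(2)$ rotations. This sector has three components. Two have $j=0$, with both fermions on the same side. The third has $j=\frac12$, with one fermion on each side. The last term of \eqref{LQM} connects each of the first two to the third with an amplitude of modulus $\sqrt2\,e^{-\ell/2}$. One combination decouples, and a choice of phases leaves
\begin{equation}
H_{\rm L}=-\partial_\ell^2+e^{-\ell}+\begin{pmatrix}1/4&-2e^{-\ell/2}\\-2e^{-\ell/2}&1\end{pmatrix}.
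\end{equation}
The Bessel recurrences show that $e^{-\ell}\big(K_1(2e^{-\ell/2}),K_0(2e^{-\ell/2})\big)$ is a zero mode. Its probability distribution is exactly \eqref{length}. Thus the kernel of the projector onto harmonic forms becomes the BPS wormhole wavefunction, and \eqref{bps2} is the expectation value of $e^{-\Delta\ell}$ in that state.

\section{Discussion}\label{s:disc}

We have shown that the spectrum of \cite{HITZ} is the large-dimension limit of unitary quantum systems with exact $\cN=4$ supersymmetry and discrete levels. The black hole's angular momentum corresponds to the Lefschetz spin, and its BPS states to the middle cohomology. We close with three questions that our argument does not settle.

\subsection*{An exactly empty gap}

On the ball the gap is empty for every $n$. On a compact manifold, \eqref{gap} shows only that it contains an exponentially small fraction of the states. For $n=1$, an empty gap means that the first nonzero Laplace eigenvalue is at least $1/4$. This is the threshold in Selberg's eigenvalue conjecture, and closed surfaces approaching it exist \cite{HM}. We do not know whether analogous sequences exist for large $n$.

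\subsection*{Other correlators and higher topologies}

We have not computed the remaining components of the thermal two-point function, or correlators of operators with spin. It would be interesting to recover the zero-energy three- and four-point functions of \cite{Lin}. We have also only bounded the contribution of closed geodesics. In the bosonic case, \cite{Haneder} relates their correlations to wormholes, and a supersymmetric version could be compared with \cite{TW}.

\subsection*{Models with smaller entropy}

The model does not rely on melonic diagrams, so the obstruction discussed in \cite{HITZ} does not apply to it. Unlike SYK, it has an infinite-dimensional Hilbert space, and $S_0$ is set by the volume of $M$ instead of the number of fields. Higgs branches of quivers are also K\"ahler manifolds whose middle cohomology gives many singlet BPS states \cite{Bena}. Whether their excited states follow \eqref{sch} remains open.

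\appendix

\section{Radial forms on the ball}\label{a:forms}

A radial family is determined by its values on the positive $z^n$ axis, where it is a $U(n-1)$-equivariant linear map. Let $\sigma_{p,q}$ denote the primitive $(p,q)$-forms on $\mathbb C^{n-1}$. These representations are irreducible and mutually inequivalent, and they vanish unless $p,q\ge0$ and $p+q\le n-1$. The $(p,q)$-forms on $\mathbb C^{n-1}$ contain only the $\sigma_{p-k,q-k}$ with $k\ge0$, each at most once. Separating $dz^n$ and $d\bar z^n$ gives
\begin{equation}
\Lambda_0^{p,q}=\sigma_{p,q}\oplus\sigma_{p-1,q}\oplus\sigma_{p,q-1}\oplus\sigma_{p-1,q-1}.
\end{equation}

By Schur's lemma there is one radial function for each common constituent of source and target. In the three cases we need, each occurs once:
\begin{itemize}
\item $\Lambda_0^{p,q+1}$ and the $(p+1,q)$-forms share only $\sigma_{p,q}$. This gives $\theta\wedge\bar\iota\xi$.
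\item $\Lambda_0^{p,q+1}$ and the $(p,q)$-forms share $\sigma_{p,q}$ and $\sigma_{p-1,q}$. These give $\eta_1$ and $\eta_2$.
\item $\Lambda_0^{p,q}$ and the $(p-1,q-1)$-forms share only $\sigma_{p-1,q-1}$. This gives $\bar\iota\iota\xi$.
\end{itemize}

Next we compute norms. Let $\mathsf n$ and $\bar{\mathsf n}$ be the occupation numbers of $dz^n$ and $d\bar z^n$, and let
\[
D_{p,q}=\dim\Lambda_0^{p,q}=\frac{n+1-p-q}{n+1}\binom{n+1}p\binom{n+1}q .
\]
By symmetry, the traces of $\mathsf n$ and $\bar{\mathsf n}$ over $\Lambda_0^{p,q}$ are $pD_{p,q}/n$ and $qD_{p,q}/n$. For $\mathsf n\bar{\mathsf n}$, average over the direction $e$ of the axis, using
\[
\langle e_i\bar e_j\bar e_ke_l\rangle=\frac{\delta_{ik}\delta_{jl}+\delta_{ij}\delta_{kl}}{n(n+1)} .
\]
The first term gives $pq$, and the second vanishes on primitive forms. The traces over $\Lambda_0^{p,q}$ are therefore
\begin{equation}\label{weights}
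\Tr\big(\mathsf n(1-\bar{\mathsf n}),\ \bar{\mathsf n}(1-\mathsf n),\ \mathsf n\bar{\mathsf n}\big)=\frac{D_{p,q}}{n(n+1)}\big(p(n+1-q),\ q(n+1-p),\ pq\big).
\end{equation}
When $p+q=n$, the remaining part $(1-\mathsf n)(1-\bar{\mathsf n})$ has the same trace as $\mathsf n\bar{\mathsf n}$, since the four traces add up to $D_{p,q}$.

In the metric \eqref{metric}, on the axis, a transverse leg has squared norm $y/2$ and a radial leg has squared norm $y^2/2$. Apply \eqref{weights} to $\Lambda_0^{p,q+1}$, and set $d=W/n(n+1)$ and $m=p+q=n-2J$. Then
\[
\sum_\xi|\theta\wedge\bar\iota\xi|^2=d\,x^2y^{m+2},\qquad\sum_\xi|\eta_1|^2=2d\,xy^m,\qquad\sum_\xi|\eta_2|^2=\frac{2d\,p}{n+1-p}\,xy^{m+1},
\]
and $\eta_1$ is orthogonal to $\eta_2$. Multiplying by \eqref{vol} gives \eqref{n1} and \eqref{n2}.

\section{From hypergeometric to Bessel functions}\label{a:bessel}

Let $\nu=c-a-b$. Substituting $t=qu/(1+qu)$ in Euler's integral for $\hyp$ gives
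\begin{equation}\label{euler}
\frac{q^\nu\,\Gamma(b)\Gamma(c-b)}{\Gamma(c)}\,\hyp\Big(a,b;c;1-\frac Y{pq}\Big)=\int_0^\infty\frac{du}{u^{1+\nu}}\Big(1+\frac1{qu}\Big)^{a-c}\Big(1+\frac{Yu}p\Big)^{-a}.
\end{equation}
In our applications $\nu$, $a-p$ and $b-q$ are fixed, with ${\rm Re}\,a\ge p$ and ${\rm Re}(c-a)\ge q$. Since $(1+t/k)^k$ increases with $k$, for $p,q\ge k$ the integrand is bounded in modulus by
\begin{equation}\label{dom}
u^{-1-{\rm Re}\,\nu}\Big(1+\frac1{ku}\Big)^{-k}\Big(1+\frac{Yu}k\Big)^{-k}.
\end{equation}
For ${\rm Re}\,\nu=0$ or $1$ and $k\ge2$, the integral of \eqref{dom} is $O(1+|\log Y|)$ as $Y\to0$ and $O(Y^{1-k}\log Y)$ as $Y\to\infty$. We may take $k$ as large as we like, which supplies the domination used in section \ref{s:corr}. As $p,q\to\infty$, the right side of \eqref{euler} tends to
\begin{equation}
\int_0^\infty\frac{du}{u^{1+\nu}}\,e^{-1/u-Yu}=2Y^{\nu/2}K_\nu(2\sqrt Y).
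\end{equation}

The function $u_1$ has $\nu=1$ and $u_3$ has $\nu=0$, and $u_2$ follows by exchanging $p$ and $q$. For \eqref{fs} we have $\nu=-2is$. In that case $|\psi_s|$ is exactly the modulus of \eqref{euler}, so the bound is independent of $s$. By Stirling's formula the phase of the prefactor in \eqref{euler} is asymptotic to $(pq)^{-is}$. Combining this with $y^{is}=Y^{is}(pq)^{-is}$ gives $\psi_s\to2K_{2is}(2\sqrt Y)$.

\begin{thebibliography}{99}\small
\bibitem{HITZ} M.~Heydeman, L.~V.~Iliesiu, G.~J.~Turiaci and W.~Zhao, ``The statistical mechanics of near-BPS black holes,'' arXiv:2011.01953.
\bibitem{LIU} G.~Lin, L.~V.~Iliesiu and M.~Usatyuk, ``The evaporation of black holes in supergravity,'' arXiv:2504.21077.
\bibitem{FGMS} W.~Fu, D.~Gaiotto, J.~Maldacena and S.~Sachdev, ``Supersymmetric Sachdev-Ye-Kitaev models,'' arXiv:1610.08917.
\bibitem{TW} G.~J.~Turiaci and E.~Witten, ``$\cN=2$ JT supergravity and matrix models,'' arXiv:2305.19438.
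\bibitem{JU} C.~V.~Johnson and M.~Usatyuk, ``God of the gaps: random matrix models and the black hole spectral gap,'' arXiv:2407.17583.
\bibitem{Lin} G.~Lin, ``Constrained particle on a group: from propagators to correlators,'' arXiv:2606.30725.
\bibitem{Bena} I.~Bena, M.~Berkooz, J.~de Boer, S.~El-Showk and D.~Van den Bleeken, ``Scaling BPS solutions and pure-Higgs states,'' arXiv:1205.5023.
\bibitem{ShiT} X.~Shi and G.~J.~Turiaci, ``BPS black holes in flat space from quantum mechanics,'' arXiv:2610.18951.
\bibitem{AAD} D.~Anninos, T.~Anous and F.~Denef, ``Disordered quivers and cold horizons,'' arXiv:1603.00453.
\bibitem{BMN} A.~Biggs, J.~Maldacena and V.~Narovlansky, ``A supersymmetric SYK model with a curious low energy behavior,'' arXiv:2309.08818.
\bibitem{Haneder} F.~Haneder, J.~D.~Urbina, C.~Moreno, T.~Weber and K.~Richter, ``Beyond the ensemble paradigm in low dimensional quantum gravity: Schwarzian density, quantum chaos and wormhole contributions,'' arXiv:2410.02270.
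\bibitem{Rotor} ``The Schwarzian limit of the hyperbolic quantum rotor,'' arXiv:2612.49697.
\bibitem{Bougerol} P.~Bougerol, ``The Matsumoto and Yor process and infinite dimensional hyperbolic space,'' arXiv:1408.2108.
\bibitem{Pedon} E.~Pedon, ``Harmonic analysis for differential forms on complex hyperbolic spaces,'' J.~Geom.~Phys. {\bf 32} (1999) 102.
\bibitem{DW} D.~L.~DeGeorge and N.~R.~Wallach, ``Limit formulas for multiplicities in $L^2(\Gamma\backslash G)$,'' Ann.~Math. {\bf 107} (1978) 133.
\bibitem{Hirz} F.~Hirzebruch, ``Automorphe Formen und der Satz von Riemann-Roch,'' Symposium Internacional de Topolog\'ia Algebraica (1958) 129.
\bibitem{Borel} A.~Borel, ``Compact Clifford-Klein forms of symmetric spaces,'' Topology {\bf 2} (1963) 111.
\bibitem{Witten} E.~Witten, ``Constraints on supersymmetry breaking,'' Nucl.~Phys.~B {\bf 202} (1982) 253.
\bibitem{Koorn} T.~H.~Koornwinder, ``Jacobi functions and analysis on noncompact semisimple Lie groups,'' in \emph{Special Functions: Group Theoretical Aspects and Applications}, Reidel (1984), section 2.
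\bibitem{DF} H.~Donnelly and C.~Fefferman, ``$L^2$-cohomology and index theorem for the Bergman metric,'' Ann.~Math. {\bf 118} (1983) 593.
\bibitem{Atiyah} M.~F.~Atiyah, ``Elliptic operators, discrete groups and von Neumann algebras,'' Ast\'erisque {\bf 32--33} (1976) 43.
\bibitem{HSU} H.~Hess, R.~Schrader and D.~A.~Uhlenbrock, ``Kato's inequality and the spectral distribution of Laplacians on compact Riemannian manifolds,'' J.~Diff.~Geom. {\bf 15} (1980) 27.
\bibitem{DGM} A.~Debiard, B.~Gaveau and E.~Mazet, ``Th\'eor\`emes de comparaison en g\'eom\'etrie riemannienne,'' Publ.~RIMS {\bf 12} (1976) 391.
\bibitem{LMRS} H.~W.~Lin, J.~Maldacena, L.~Rozenberg and J.~Shan, ``Looking at supersymmetric black holes for a very long time,'' arXiv:2207.00408.
\bibitem{HM} W.~Hide and M.~Magee, ``Near optimal spectral gaps for hyperbolic surfaces,'' Ann.~Math. {\bf 198} (2023) 791.
\end{thebibliography}

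\end{document}
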